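\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bZ}{\overleftarrow{Z}}
\newcommand{\bK}{\overleftarrow{K}}
\newcommand{\bW}{\overleftarrow{W}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}

\title[An almost sure local limit theorem for directed polymers]{An almost sure local limit theorem for directed polymers in random media: the whole weak disorder phase and the optimal window}
\author{Claude}
\date{Autonomous unpublished manuscript}

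\begin{document}
\maketitle

\begin{abstract}
We consider the discrete directed polymer in dimension $d\ge3$, in a general environment and under the sole assumption of weak disorder. We prove that Sinai's local limit theorem holds almost surely, with a relative error that is uniform in both endpoints over the diffusive window, up to and including the critical temperature. We then determine how large the window can be. The statement holds for endpoints of size $n^\sigma$ if $\sigma<\sigma^*$ and fails if $\sigma>\sigma^*$, where $\sigma^*=(dp^*-1)/(dp^*+d)$ and $p^*$ is the integrability exponent of the partition function. We also prove a conjecture of Junk and Lacoin: for $\beta<\beta_c$, the local limit theorem holds in $L^p$, $p<p^*$, for all endpoints of size $o(n)$.
\end{abstract}

\section{Introduction}
A directed polymer is a random walk whose law is tilted by a random potential depending on time and space. In dimension $d\ge3$ it has a weak disorder phase, in which the path is diffusive (\cite{IS}, \cite{Bol}, \cite{CY}). The local limit theorem describes this phase more precisely: the point-to-point partition function is close to the heat kernel times two point-to-line partition functions, one for each end of the path.

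Sinai \cite{Sin} proved this when the partition function is bounded in $L^2$. Vargas \cite{V} gave a second proof and a version for Brownian polymers. In the same region, Hurth, Khanin, Navarro Lameda and Nazarov \cite{HKNN} allowed the endpoints to be at distance $n^\sigma$, for any $\sigma<1$. Junk \cite{J} went beyond the $L^2$ region, assuming a bounded moment of order larger than $1+2/d$. Recently Junk and Lacoin \cite{JL4} obtained the theorem in $L^p$ on the diffusive scale, for the whole weak disorder phase and the optimal range of $p$. They conjectured that for $\beta<\beta_c$ it extends to all sub-ballistic endpoints.

These results bound a moment of the error for one pair of endpoints at a time. The object of this work is to describe the polymer measure in a fixed environment, at all large times and all endpoints simultaneously. A union bound does not give this, since at the critical point the error has no moment of order $1+2/d$ and comes with no rate. We prove the almost sure theorem in the whole weak disorder phase, and we find the exponent of the largest window in which it holds. On the way we prove the conjecture of \cite{JL4}. We treat the discrete model only.

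The model is defined below. In the second section we recall the known results that we use and state our three theorems. The third section contains the proofs.

\subsection{The simple random walk model of directed polymers}
\begin{itemize}
\item Under $P^x$, $(\omega_n)_{n\ge0}$ is the simple random walk on $\Z^d$, $d\ge3$, started at $x$. We put $P=P^0$ and $q^{(n)}(x)=P(\omega_n=x)$. We use the same letter for a probability and its expectation.
\item Under $Q$, the variables $\eta(n,x)$, $(n,x)\in\Z\times\Z^d$, are i.i.d.\ and non-constant, and $\lambda(\beta)=\ln Q(e^{\beta\eta(0,0)})$ is finite for all $\beta\in\R$. We fix $\beta>0$ and put $\xi(n,x)=e^{\beta\eta(n,x)-\lambda(\beta)}$. The norm of $L^p(Q)$ is $\|\cdot\|_p$, and $\cG_n$ is generated by the environment up to time $n$.
\item With $e_{1,n}=\prod_{j=1}^n\xi(j,\omega_j)$, the normalized partition function and the polymer measure are
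\[
Z_n^x=P^x(e_{1,n}),\qquad \mu_n^x(d\omega)=\frac{e_{1,n}}{Z_n^x}P^x(d\omega).
\]
The time reversed partition functions are
\[
\bZ^y_{n,l}=P^y\Big(\prod_{j=0}^{l-1}\xi(n-j,\omega_j)\Big),\qquad \bZ_n^y=\bZ^y_{n,n}.
\]
\end{itemize}
The martingale $Z_n=Z_n^0$ has an almost sure limit $Z_\infty$. Weak disorder means that $Z_\infty>0$ almost surely.

\section{Study of the directed polymers when weak disorder holds}
We assume weak disorder from now on, and we set
\[
p^*=p^*(\beta)=\sup\{p\ge1:\ \sup_n\|Z_n\|_p<\infty\}.
\]

\subsection{Known results}
The first statement collects results of \cite{CY}, \cite{JL1}, \cite{JL2} and \cite{JL3}.

\begin{theorem}\label{th:tail}
There is $\beta_c\in(0,\infty]$ such that weak disorder holds if and only if $\beta\le\beta_c$. In that case $1+2/d\le p^*<\infty$, and for large $u$
\begin{equation}\label{eq:tail}
Q\Big(\sup_{n,y}P(e_{1,n}1_{\omega_n=y})>u\Big)\ge c\,u^{-p^*}.
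\end{equation}
If $\beta_c<\infty$, then $p^*(\beta_c)=1+2/d$.
\end{theorem}

The second is Theorem 1 of \cite{JL4} together with its corollary.

\begin{theorem}[Junk and Lacoin, 2026]\label{th:JL}
Let $1\le p<p^*$, and let $l_n,m_n\to\infty$ with $l_n+m_n\le n$. Then
\begin{equation}\label{eq:JL}
n^{d/2}\sup_y\big\|P(e_{1,n}1_{\omega_n=y})-q^{(n)}(y)Z_{l_n}\bZ^y_{n,m_n}\big\|_p\longrightarrow0 .
\end{equation}
Moreover, for all $n\ge1$ and $y$,
\begin{equation}\label{eq:Lp}
\|P(e_{1,n}1_{\omega_n=y})\|_p\le Cn^{-d/2}e^{-|y|^2/(Cn)}.
\end{equation}
\end{theorem}

\subsection{The new local limit theorems}
Maxima and minima over endpoints are always restricted to $q^{(n)}(y-x)>0$. We study the ratio
\[
\cR_n(x,y)=\frac{P^x(e_{1,n}\mid\omega_n=y)}{Z_n^x\,\bZ_n^y}=\frac{\mu_n^x(\omega_n=y)}{q^{(n)}(y-x)\,\bZ_n^y}.
\]

\begin{theorem}[Almost sure local limit theorem]\label{th:as}
Suppose that weak disorder holds. For every $A>0$,
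\[
\max_{|x|,|y|\le A\sqrt n}|\cR_n(x,y)-1|\underset{n\to\infty}{\longrightarrow}0\qquad Q\text{-a.s.}
\]
\end{theorem}

The next theorem is the conjecture stated in \cite{JL4}.

\begin{theorem}[Sub-ballistic endpoints]\label{th:sub}
Let $\beta<\beta_c$. Then $p^*>1+2/d$. If $1\le p<p^*$, $\eps_n\to0$, and $l_n,m_n\to\infty$ with $l_n+m_n\le n$, then
\[
\max_{|y|\le\eps_nn}\big\|P(e_{1,n}\mid\omega_n=y)-Z_{l_n}\bZ^y_{n,m_n}\big\|_p\underset{n\to\infty}{\longrightarrow}0 .
\]
\end{theorem}

The almost sure statement does not extend that far.

\begin{theorem}[Optimal window]\label{th:win}
Suppose that weak disorder holds, and let
\[
\sigma^*=\frac{dp^*-1}{d(p^*+1)}\in[1/2,1).
\]
\begin{enumerate}
\item[(i)] If $\sigma<\sigma^*$, then $\max_{|x|,|y|\le n^\sigma}|\cR_n(x,y)-1|\to0$, $Q$-a.s.
\item[(ii)] If $\sigma^*<\sigma<1$, then $\liminf_n\min_{|y|\le n^\sigma}\cR_n(0,y)=0$, $Q$-a.s.
\end{enumerate}
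\end{theorem}

\begin{rem}
We have $\sigma^*>1/2$ for $\beta<\beta_c$, and $\sigma^*=1/2$ at $\beta_c$. So at the critical point the window of theorem \ref{th:as} cannot be enlarged by any power of $n$.
\end{rem}

\begin{rem}
Here is the intuition for $\sigma^*$. Among $n^{1+d\sigma}$ space-time points, the largest partition function has size about $H=n^{(1+d\sigma)/p^*}$. This peak dominates $\bZ$ during a time $H^{2/d}$. A path pinned at distance $n^\sigma$ has velocity $n^{\sigma-1}$, and it departs from an unpinned path after a time $n^{2-2\sigma}$. The two times agree when $\sigma=\sigma^*$.
\end{rem}

\begin{rem}
We do not decide the case $\sigma=\sigma^*$ for $\beta<\beta_c$, nor the largest window for $L^p$ convergence at $\beta_c$. The inequality $p^*>1+2/d$ for $\beta<\beta_c$ was proved in \cite{J} for environments with finite support. Its extension to general environments is announced, without proof, in \cite{JL4}.
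\end{rem}

\section{Proofs}
As in \cite{J} and \cite{JL4}, we compare the partition function with one in which a time slice of the environment has been averaged out. Three further ingredients give almost sure results. A maximal inequality controls all starting points at once (lemma \ref{lem:env}). A weighted overlap is summable, even at $\beta_c$ (lemma \ref{lem:J}). Finally, inclusion--exclusion over several slices makes the error summable over dyadic scales (proposition \ref{prop:sum}).

For $s<t$ we define the kernels
\[
G_{s,t}(x,y)=P^x\Big(\prod_{j=1}^{t-s-1}\xi(s+j,\omega_j)\,1_{\omega_{t-s}=y}\Big),
\]
\[
K_{s,t}(x,y)=G_{s,t}(x,y)\xi(t,y),\qquad \bK_{s,t}(x,y)=\xi(s,x)G_{s,t}(x,y),
\]
and we let $K_{s,s}$ and $\bK_{s,s}$ be the identity. We also regard $q^{(n)}$ as a kernel. For $s\le u<v\le t$ we have $G_{s,t}=K_{s,u}G_{u,v}\bK_{v,t}$. Put
\[
W_{s,t}(x)=\sum_yK_{s,t}(x,y),\quad \bW_{s,t}(y)=\sum_x\bK_{s,t}(x,y),\quad \mu_{s,t}(x,y)=\frac{K_{s,t}(x,y)}{W_{s,t}(x)}.
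\]
Time reversal exchanges $(K,W)$ and $(\bK,\bW)$, so every statement below has a reversed version. We abbreviate $G_n(y)=G_{0,n}(0,y)$, $K_n(y)=K_{0,n}(0,y)$ and $W_n=Z_n$. With this notation
\[
\cR_n(x,y)=\frac{G_{0,n}(x,y)}{q^{(n)}(y-x)\,W_{0,n}(x)\,\bW_{1,n}(y)} .
\]
For a set $I$ of times, $Q_I$ denotes integration over the environment at these times. On a kernel it replaces $\xi$ by $1$ on $I$, and we say that $I$ is \emph{erased}. We put
\[
G_t^{m,m'}(y)=Q_{(m,t-m')}G_t(y)=\big(K_{0,m}\,q^{(t-m-m')}\bK_{t-m',t}\big)(0,y).
\]

For $h\in\R^d$ let $\varphi(h)=\ln P(e^{h\cdot\omega_1})$. A superscript $h$ means that a kernel from $(s,x)$ to $(t,y)$ is multiplied by $e^{h\cdot(y-x)-(t-s)\varphi(h)}$. We define $W^h$, $\bW^h$ and $\mu^h$ from the tilted kernels, and $q_h^{(n)}$ is the tilted heat kernel. The classical local limit theorem gives, uniformly in $|h|\le1$ and in $y$ having the parity of $n$,
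\begin{equation}\label{eq:llt}
q_h^{(n)}(y)=2\mathsf g_{n,h}(y)+o(n^{-d/2}),\qquad q_h^{(n)}(y)\le Cn^{-d/2}e^{-|y-n\nabla\varphi(h)|^2/(Cn)},
\end{equation}
where $\mathsf g_{n,h}$ is the Gaussian density with the same mean and covariance as $q_h^{(n)}$.

The letters $N$, $L$ and $\ell$ always denote powers of $2$.

\subsection{Proof of theorem \ref{th:as}}
We first need negative moments. Deriving them from convex concentration is an idea of Carmona and Hu \cite{CH}. To handle general environments we use a coupling in the manner of Marton \cite{Mar}.

\begin{lemma}\label{lem:neg}
For every $r>0$, $\sup_nQ(W_n^{-r})<\infty$.
\end{lemma}

\proof
Fix $n$, put $F=\ln W_n$, and number the finitely many sites on which $F$ depends. For the $i$-th site we can write
\begin{equation}\label{eq:aff}
W_n=V_i\,(1+\pi_i(\xi_i-1)),
\end{equation}
where $V_i>0$ and $\pi_i\in[0,1]$ do not depend on $\eta_i$. Let $m_i=Q(\pi_i\mid\eta_j,\,j<i)$. When $\xi_i$ increases from $t$ to $t'$, $F$ increases by at least $\pi_i(t'-t)/(1\vee t')$. The $i$-th increment of the Doob martingale of $F$ therefore has conditional variance at least $cm_i^2$, and
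\[
\sum_iQ(m_i^2)\le C\Var F .
\]

Let $0<r\le r_0$; constants may depend on $r_0$. Let $Q'$ be the probability proportional to $e^{-rF}Q$, and let $H$ be its entropy relative to $Q$. Let $f_i$ be the density, with respect to the law of $\eta_i$, of the $Q'$-law of the $i$-th variable given the previous ones. By \eqref{eq:aff}, $f_i\le C(1\vee\xi_i^{-r_0})$. The conditional entropies $H_i=\int f_i\ln f_i$ satisfy $\sum_iQ'(H_i)=H$.

Construct $\eta$ with law $Q$ and $\eta'$ with law $Q'$ site by site, using at each step a maximal coupling of the two conditional laws. Write $E$ for the expectation under this coupling. The function $F$ is convex in $\eta$, and $0\le\partial_iF\le\beta\pi_i(1\vee\xi_i)$. Hence, with $w(s)=C(1+s^2+e^{2\beta s})$,
\[
F(\eta)-F(\eta')\le\sum_i\pi_i(\eta)\,(w(\eta_i)+w(\eta_i'))\,1_{\eta_i\ne\eta'_i}.
\]
The variables $\eta_j$, $j>i$, are independent of the first $i$ steps of the construction. So the $i$-th term has expectation $E(m_i\int w|f_i-1|)$. Moreover
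\[
\int w|f_i-1|\le\Big(\int w^2(\sqrt{f_i}+1)^2\Big)^{1/2}\Big(\int(\sqrt{f_i}-1)^2\Big)^{1/2}\le C\sqrt{H_i}.
\]
By Cauchy--Schwarz, $Q(F)-Q'(F)\le C(H\Var F)^{1/2}$. Therefore
\begin{equation}\label{eq:conc}
\ln Q(e^{-rF})=-rQ'(F)-H\le-rQ(F)+Cr^2\Var F .
\end{equation}

It remains to bound $s_n=1+|Q(F)|+(\Var F)^{1/2}$. Suppose that $s_n\to\infty$ along a subsequence. Then $F/s_n\to0$ a.s., by weak disorder. We have $Q(e^{F/s_n})\le1$, and $Q(e^{-F/s_n})$ is bounded by \eqref{eq:conc}. Thus $F/s_n\to0$ in $L^2$, which contradicts the definition of $s_n$.
\qed

\medskip
The next lemma is the maximal inequality. Its proof is an iteration of Moser type. Define
\[
\nu_{u,L}(y)=\sup\big\{\mu_{s,u}(x,y)\,e^{|y-x|/\sqrt L}:\ x\in\Z^d,\ L\le u-s\le2L\big\}.
\]
This variable is $\cG_u$-measurable.

\begin{lemma}\label{lem:env}
We have $Q(\nu_{u,L}(y))\le CL^{-d/2}$. The same holds, with the same constant, if a deterministic set of times is erased.
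\end{lemma}

\proof
Choose $1<p<p^*\wedge2$, and $r$ so large that $1/p-1/r\ge1/2$ and $1/p+1/r<1$. Let $\mathcal N_L=L^{d/2}\sup_{u,y}Q(\nu_{u,L}(y))$. Clearly $\mathcal N_1,\mathcal N_2\le C$.

Let $L=4\ell$ and $L\le u-s\le2L$. Among the six times $v=u-2\ell,\dots,u-7\ell$, one satisfies $\ell\le v-s\le2\ell$. With $\mu=\mu_{s,v}(x,\cdot)$, Jensen's inequality gives
\[
\mu_{s,u}(x,y)=\frac{\sum_z\mu(z)K_{v,u}(z,y)}{\sum_z\mu(z)W_{v,u}(z)}
\le\Big(\sum_z\mu(z)K_{v,u}(z,y)^p\Big)^{\frac1p}\Big(\sum_z\mu(z)W_{v,u}(z)^{-r}\Big)^{\frac1r}.
\]
Put $\rho=|y-x|/\sqrt L$ and $\rho_z=|z-y|/\sqrt L$. Then $\mu(z)\le\nu_{v,\ell}(z)e^{-2|\rho-\rho_z|}$. Since $1-2/p+2/r\le0$, we get
\[
\nu_{u,L}(y)\le\sum_v\Big(\sum_z\nu_{v,\ell}(z)e^{2\rho_z}K_{v,u}(z,y)^p\Big)^{\frac1p}\Big(\sum_z\nu_{v,\ell}(z)e^{-2\rho_z}W_{v,u}(z)^{-r}\Big)^{\frac1r}.
\]
By independence, \eqref{eq:Lp} and lemma \ref{lem:neg}, the two inner sums have expectations at most $C\mathcal N_\ell L^{-dp/2}$ and $C\mathcal N_\ell$. H\"older's inequality gives $\mathcal N_{4\ell}\le C\mathcal N_\ell^{1/p+1/r}$, so $\mathcal N_L$ is bounded. By Jensen's inequality, erasing does not increase the two moments that we used.
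\qed

\medskip
We now introduce the quantity that replaces a rate of convergence. Put
\[
J_k(y)=Q\big(G_k(y)^2/W_{k-1}\big),\qquad a_k=\sum_yJ_k(y)\,e^{|y|/\sqrt k}.
\]
Given $\cG_{k-1}$, the ratio $U_k=W_k/W_{k-1}$ is a convex combination of the $\xi(k,y)$, with weights $G_k(y)/W_{k-1}$. Let $O_k\le1$ be the sum of the squared weights, so that $Q(W_{k-1}O_k)=\sum_yJ_k(y)$. Conditionally on $\cG_{k-1}$ and for $r\ge2$,
\begin{equation}\label{eq:U}
Q((U_k-1)^2)=O_k\Var\xi,\qquad Q(|U_k-1|^r)\le C_rO_k^{r/2},\qquad Q(U_k^{-r})\le C_r .
\end{equation}
Without the exponential weight, the next lemma is a size-biased form of the overlap criterion of \cite{CH} and \cite{CSY}.

\begin{lemma}\label{lem:J}
We have $\sum_ka_k<\infty$.
\end{lemma}

\proof
Use the inequality $u\ln u-u+1\ge(u-1)^2/(2+2|u-1|)$, Cauchy--Schwarz, and \eqref{eq:U} with $r=3$. They give $Q(U_k\ln U_k\mid\cG_{k-1})\ge cO_k$. With $j_k=\sum_yJ_k(y)$, it follows that
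\[
\sum_kj_k\le C\sup_nQ(W_n\ln W_n)<\infty .
\]
For $1\le l<k$, decompose $G_k(y)$ and $W_{k-1}$ at time $k-l$. Cauchy--Schwarz gives
\[
\frac{G_k(y)^2}{W_{k-1}}\le\sum_zK_{k-l}(z)\frac{G_{k-l,k}(z,y)^2}{W_{k-l,k-1}(z)},
\]
so $J_k\le q^{(k-l)}*J_l$. For $k\ge4$ and $l=\lfloor k/4\rfloor$ we obtain
\[
a_k\le C\sum_yJ_l(y)e^{|y|/(2\sqrt l)}\le C(j_la_l)^{1/2}.
\]
Hence $S_n=\sum_{k\le n}a_k$ satisfies $S_n\le C+C\sqrt{S_n}$, and it is bounded.
\qed

\medskip
Let $\chi(r)=r^{-2}+2r-3=(r-1)^2(1+2r)/r^2$. This function is convex and nonnegative on $(0,\infty)$, and it vanishes only at $1$.

\begin{lemma}\label{lem:mart}
Let $0\le u\le t$ and $\Delta=\sum_{u<k\le t}a_k$.
\begin{enumerate}
\item[(i)] Let $f_k=q^{(t-k)}f_t$ be deterministic functions with $f_k(y)^2\le e^{|y|/\sqrt k}$ for $u<k\le t$, and let $M_k=\sum_yK_k(y)f_k(y)$. There is a function $D\ge0$ of the environment at times $1,\dots,t$ such that $Q(D)\le C\Delta$ and
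\[
|M_t-M_u|\le\eps W_u+D/\eps\qquad\text{for all }\eps\in(0,1].
\]
\item[(ii)] For $\eps\in(0,1]$, we have $Q\big((\max_{u\le k\le t}W_u\chi(W_k/W_u)-\eps W_u)_+\big)\le C_\eps\Delta$.
\end{enumerate}
\end{lemma}

\proof
(i) The vector $\bm_k=(M_k-M_u,W_k)$ is a martingale, with increments
\[
\delta_k=\sum_yG_k(y)(\xi(k,y)-1)\,(f_k(y),1).
\]
We have $|\bm+\delta|\le|\bm|+\bm\cdot\delta/|\bm|+|\delta|^2/(2|\bm|)$ and $|\bm_{k-1}|\ge W_{k-1}$. Hence $Q(|\bm_k|)\le Q(|\bm_{k-1}|)+Ca_k$. So $D_f=|\bm_t|-W_t\ge0$ has expectation at most $C\Delta$. From $(M_t-M_u)^2=D_f^2+2D_fW_t$ we get
\[
|M_t-M_u|\le\eps W_t+2D_f/\eps .
\]
For $f\equiv1$ and $\eps=1/2$ this gives $W_t\le2W_u+8D_1$. The claim follows with $D=4(D_f+D_1)$.

(ii) Let $Y_k=W_u\chi(W_k/W_u)$, and let $\tau$ be the first $k\ge u$ with $Y_k>\eps W_u$. On $\{\tau\ge k\}$ we have $W_{k-1}\ge W_u/2$. On this event, by \eqref{eq:U} and Cauchy--Schwarz,
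\[
Q(Y_k-Y_{k-1}\mid\cG_{k-1})=W_u^3W_{k-1}^{-2}\,Q(\chi(U_k)\mid\cG_{k-1})\le CW_{k-1}O_k .
\]
Thus $Q(Y_{\tau\wedge t})\le C\Delta$. Given $\cG_\tau$, the process $W_{\tau+j}/W_\tau$ is a convex combination of copies of $W_j$. Both $\sup_jW_j$ and $\sup_jW_j^{-2}$ are integrable, by Doob's inequality and lemma \ref{lem:neg}. So on $\{\tau\le t\}$,
\[
Q\big(\max_{k\ge\tau}Y_k\mid\cG_\tau\big)\le C(W_u^3W_\tau^{-2}+2W_\tau)=C(Y_\tau+3W_u)\le C(1+3/\eps)Y_\tau .
\]
This proves (ii).
\qed

\medskip
For a starting point $(s,x)$, let $u_L$ be the multiple of $L$ in $[s+L,s+2L)$. Note that $u_{2L}-u_L\in\{L,2L\}$. Put
\[
w_L=W_{s,u_L}(x),\qquad E_L=\max_h\sum_y\mu_{s,u_L}(x,y)e^{h\cdot(y-x)}\ge1,
\]
where $h$ runs over the $2d$ vectors of length $1/(4\sqrt L)$ parallel to the axes.

\begin{proposition}\label{prop:tight}
Let $A>0$ and $B_N=\{(s,x):|s|\le2N,\ |x|\le A\sqrt N\}$. There is a constant $C$ such that almost surely, for every $\delta\in\{1,1/2,1/4,\dots\}$,
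\begin{gather}
\limsup_{N\to\infty}\ \max_{B_N}E_{\delta N}\le C\delta^{-C},\label{eq:tight}\\
\lim_{N\to\infty}\ \max_{B_N}\ \max_{u_{\delta N}\le k\le s+2N}\Big|\frac{W_{s,k}(x)}{w_{\delta N}}-1\Big|=0 .\label{eq:mass}
\end{gather}
\end{proposition}

\proof
Fix $\eps\in(0,1]$. Apply lemma \ref{lem:mart} to the polymer started at a point $(u,z)$, between the times $t'\in\{u+\ell,u+2\ell\}$ and $t\in\{t'+2\ell,t'+4\ell\}$. In part (i) take $f_k(y)=e^{h\cdot y-k\varphi(h)}$, with the $2d$ vectors $h$ that appear in $E_{4\ell}$. Let $R_\ell(u,z)$ be the sum, over these finitely many choices, of the variables $D$ from (i) and the positive parts from (ii). It is independent of $\cG_u$. Its expectation is at most $C_\eps\Delta_\ell$, where $\Delta_\ell=\sum_{\ell<k\le6\ell}a_k$.

For $(s,x)\in B_N$, $\ell\le N$ and $u=u_\ell$, put
\[
X_\ell=\sum_z\mu_{s,u}(x,z)e^{|z-x|/(2\sqrt\ell)}R_\ell(u,z)\le\sum_z\nu_{u,\ell}(z)e^{-|z-x|/(2\sqrt\ell)}R_\ell(u,z).
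\]
The right side depends on $s$ only through $u$. It changes by a bounded factor when $x$ moves in a cube of side $\sqrt\ell$. Lemma \ref{lem:env} therefore gives $Q(\max_{B_N}X_\ell)\le C_\eps(N/\ell)^{1+d/2}\Delta_\ell$. Let $b=2+d/2$ and
\[
Y_N=\sum_{\ell\le N}(\ell/N)^b\max_{B_N}X_\ell .
\]
By lemma \ref{lem:J}, $\sum_NQ(Y_N)<\infty$. So $Y_N\to0$ almost surely.

Let $\rho_L=w_{L/2}/w_L$, and take $t'=u_{2\ell}$, $t=u_{4\ell}$. The function $(w,w')\mapsto w\chi(w'/w)$ is convex and homogeneous of degree one, hence subadditive. Summing the bound from (ii) against $K_{s,u}(x,z)$, we find
\begin{equation}\label{eq:rec0}
\chi\big(W_{s,k}(x)/w_{2\ell}\big)\le\eps+\rho_{2\ell}X_\ell\qquad(u_{2\ell}\le k\le u_{4\ell}).
\end{equation}
Next use the bound from (i) at $(u,z)$, with $e^{-|h||z-x|}$ in place of $\eps$, and sum it against $K_{s,u}(x,z)e^{h\cdot(z-x)}$. With Jensen's inequality this gives
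\[
w_{4\ell}E_{4\ell}\le C\big(w_{2\ell}E_{2\ell}^{1/\sqrt2}+w_{2\ell}+w_\ell X_\ell\big).
\]
Since $\chi(1/\rho)\ge\rho^2-3$, we arrive at
\begin{equation}\label{eq:rec}
\rho_{4\ell}^2\le4+\rho_{2\ell}X_\ell,\qquad E_{4\ell}\le C\rho_{4\ell}\big(E_{2\ell}^{1/\sqrt2}+\rho_{2\ell}X_\ell\big).
\end{equation}

We always have $E_2\le C$. Almost surely, for large $N$, we have $X_\ell\le(N/\ell)^b$ and $\rho_2\le N$ throughout $B_N$; the latter holds because $\xi^{-1}$ has all moments. Since $1+4/\sqrt2<4$, induction in \eqref{eq:rec} gives deterministic constants $C_1,C_2$ with
\[
\rho_L\le C_1(4N/L)^b,\qquad E_L\le C_2(4N/L)^{4b}\qquad(2\le L\le4N).
\]
This proves \eqref{eq:tight}. It also shows that $\rho_{2\ell}X_\ell\to0$ uniformly on $B_N$ when $N/\ell$ is fixed. As $\eps$ is arbitrary, \eqref{eq:mass} follows by applying \eqref{eq:rec0} on finitely many consecutive scales.
\qed

\medskip
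The last ingredient is a summable form of the local limit theorem. In the statement and its proof, $V=W_m\bW_{t-m',t}(y)$ and
\[
\Gamma_\eps(F)=Q\big((t^{d/2}|F|-\eps V)_+\big).
\]
Note that $\Gamma_{\eps+\eps'}(F+F')\le\Gamma_\eps(F)+\Gamma_{\eps'}(F')$.

\begin{proposition}\label{prop:sum}
For $\eps>0$ and $0<\delta<1/20$,
\[
\sum_N\max\Gamma_\eps\big(G_t(y)-G_t^{m,m'}(y)\big)<\infty,
\]
where the maximum is over $t\in[N,2N]$, $m,m'\in[\delta t,t/20]$ and $y\in\Z^d$.
\end{proposition}

\proof
Let $\Delta_N=\sum_{\delta N\le k\le2N}a_k$, so that $\sum_N\Delta_N<\infty$. Let $\eps\le1$ and let $N$ be large. We omit the argument $y$.

\emph{Step 1: one erased interval.} Let $m\le u<v\le t-m'$ with $v-u\ge t/20$. Condition on the environment at times $\ge v$. The function $q^{(v-u)}\bK_{v,t}(\cdot,y)$ is then deterministic and bounded by $Ct^{-d/2}\bW_{v,t}$. Lemma \ref{lem:mart}(i) gives
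\[
t^{d/2}\big|G_t^{u,t-v}-G_t^{m,t-v}\big|\le C\bW_{v,t}\,(\eps W_m+D/\eps),
\]
where $D$ has conditional expectation at most $C\Delta_N$. The reversed lemma gives $\bW_{v,t}\le2\bW_{t-m',t}+D'$, where $Q(D')\le C\Delta_N$ and $D'$ is independent of $W_m$. The difference $G_t^{m,t-v}-G_t^{m,m'}$ is treated in the same way after reversing time. Rescaling $\eps$, we obtain
\begin{equation}\label{eq:one}
\Gamma_\eps\big(Q_{(u,v)}G_t-G_t^{m,m'}\big)\le C\Delta_N/\eps .
\end{equation}

\emph{Step 2: inclusion--exclusion.} By the middle third of $[s,s+n]$ we mean the open interval obtained by removing $\lfloor n/3\rfloor$ at each end. Put
\[
g(n)=n^{d/2}\max_yQ\big(|G_n(y)-G_n^{\lfloor n/3\rfloor,\lfloor n/3\rfloor}(y)|\big),\qquad \bar g(N)=\max_{N\le n\le2N}g(n).
\]
The expectation in this definition is also at most $2q^{(n)}(y)$. Taking the geometric mean of the two bounds, we get
\begin{equation}\label{eq:tv}
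\sum_yQ\big(|G_n(y)-G_n^{\lfloor n/3\rfloor,\lfloor n/3\rfloor}(y)|\big)\le Cg(n)^{1/2}.
\end{equation}
If $F$ does not depend on the times in $I$, then $\|G_n-Q_IG_n\|_1\le2\|G_n-F\|_1$. Thus \eqref{eq:JL} implies $g(n)\to0$.

Cut $[0,t]$ into four intervals whose lengths differ by at most one. Their middle thirds $I_1,\dots,I_4$ lie in $(m,t-m')$ and have length at least $t/20$. With $Q_S=\prod_{i\in S}Q_{I_i}$,
\begin{equation}\label{eq:ie}
G_t-G_t^{m,m'}=\prod_i(1-Q_{I_i})G_t+\sum_{S\ne\emptyset}(-1)^{|S|+1}\big(Q_SG_t-G_t^{m,m'}\big).
\end{equation}
For $i\in S$, the term indexed by $S$ equals $\pm Q_S(Q_{I_i}G_t-G_t^{m,m'})$. As $V$ does not depend on the erased times, Jensen's inequality shows that this term also satisfies the bound \eqref{eq:one}.

The first term of \eqref{eq:ie} is a product of four independent kernels, one for each interval, separated by independent weights of mean one. We bound one of them by the definition of $g$, and the other three by \eqref{eq:tv}. Its $L^1$ norm is at most $Ct^{-d/2}\bar g(N/4)^{5/2}$. Therefore
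\begin{equation}\label{eq:gam}
\Gamma_\eps\big(G_t-G_t^{m,m'}\big)\le C\bar g(N/4)^2+C\Delta_N/\eps .
\end{equation}

\emph{Step 3: summability.} Take $\eps=\Delta_N^{1/2}$ in \eqref{eq:gam}. Since $Q(V)=1$, and $G_t^{m,m'}$ does not depend on the middle third of $[0,t]$, we get
\[
\bar g(N)\le C\bar g(N/4)^2+C\Delta_N^{1/2}.
\]
For large $N$ the first term on the right is at most $\bar g(N/4)/2$. Hence $\sum_N\bar g(N)^2<\infty$. Now \eqref{eq:gam}, with $\eps$ fixed, proves the proposition.
\qed

\medskip
\noindent\emph{Proof of theorem \ref{th:as}.}
Fix $\eps>0$ and a power of two $\delta\le1/64$. Let $N\le n\le2N$, $|x|,|y|\le A\sqrt n$ and $L=\delta N$. Let $v$ be the multiple of $L$ in $(n-2L,n-L]$, and $v'$ the multiple of $2L$ in $(n-4L,n-2L]$. Write $G_{0,n}=K_{0,L}G_{L,v}\bK_{v,n}$.

We apply proposition \ref{prop:sum} to $G_{L,v}(z,z')$, with $t=v-L$, $m=L$, $m'=v-v'$, and $\delta/2$ in place of $\delta$. Let $R(z,z')$ be the corresponding positive part. Then
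\begin{multline*}
t^{d/2}\big|G_{0,n}(x,y)-\big(K_{0,2L}\,q^{(v'-2L)}\bK_{v',n}\big)(x,y)\big|\\
\le\eps\,W_{0,2L}(x)\bW_{v',n}(y)+X\,W_{0,L}(x)\bW_{v,n}(y),
\end{multline*}
where, with $\overleftarrow\nu$ the time reversal of $\nu$,
\[
X=\sum_{z,z'}\nu_{L,L}(z)e^{-|z-x|/\sqrt L}\,R(z,z')\,\overleftarrow\nu_{v,L}(z')e^{-|z'-y|/\sqrt L}.
\]
The three random factors in each term are independent. There are boundedly many choices for $(v,v')$ and for the cubes of side $\sqrt L$ containing $x$ and $y$. By lemma \ref{lem:env} and proposition \ref{prop:sum}, $\sum_NQ(\max X)<\infty$. So $\max X\to0$ almost surely.

By \eqref{eq:mass}, the two forward masses above are $(1+o(1))W_{0,n}(x)$, and the two backward masses are $(1+o(1))\bW_{1,n}(y)$. By \eqref{eq:tight} and Jensen's inequality, for large $N$,
\[
\sum_z\mu_{0,2L}(x,z)|z-x|\le C\sqrt{\delta N}\ln(1/\delta),
\]
and likewise at the other end. For $z,z'$ of the right parity, \eqref{eq:llt} gives
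\[
\big|q^{(v'-2L)}(z'-z)-q^{(n)}(y-x)\big|\le CN^{-d/2}\Big(\delta+\frac{|z-x|+|z'-y|}{\sqrt N}+o(1)\Big).
\]
Finally $q^{(n)}(y-x)\ge cN^{-d/2}$. Altogether, almost surely,
\[
\limsup_{n\to\infty}\max_{|x|,|y|\le A\sqrt n}|\cR_n(x,y)-1|\le C\big(\eps+\sqrt\delta\ln(1/\delta)\big),
\]
where $C$ does not depend on $\eps$ or $\delta$. We let $\eps$ and $\delta$ tend to $0$.
\qed

\subsection{Proof of theorem \ref{th:sub}}
Junk \cite{J} obtained the next lemma from hypercontractivity when the environment has finite support. We apply Gross's differentiation argument \cite{Gr} directly to the partition function.

\begin{lemma}\label{lem:hyp}
If $\beta<\beta_c$, then $p^*(\beta)>1+2/d$.
\end{lemma}

\proof
Fix $\beta<\beta'<\beta_c$. Let $\Phi(b,p)=\ln\|W_n\|_p$, computed at inverse temperature $b$, for $(b,p)\in[\beta,\beta']\times[1+1/d,3]$. Constants are uniform on this rectangle and in $n$. We use \eqref{eq:aff} and put $\Sigma=\sum_iQ(V_i^p\pi_i^2)/Q(W_n^p)$.

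Entropy is subadditive on product spaces (see \cite{BLM}), and $\Ent(Y)\le\Var(Y)/Q(Y)$ for $Y\ge0$. For $\pi\in[0,1]$, the variable $(1+\pi(\xi-1))^p$ has mean at least $1$ and variance at most $C\pi^2$. Hence
\[
\partial_p\Phi=\frac{\Ent(W_n^p)}{p^2Q(W_n^p)}\le C\Sigma .
\]
On the other hand, $\partial_b\xi=\xi(\eta-\lambda'(b))$. Therefore
\[
\partial_b\Phi=\frac1{Q(W_n^p)}\sum_iQ\big(V_i^p\pi_i\,\mathsf c(\pi_i)\big),
\]
where $\mathsf c(\pi)$ is the covariance of $\eta$ and $(1+\pi(\xi-1))^{p-1}$ under the one-site law $\xi\,dQ$. The second variable is increasing in $\xi$, with derivative at least $(p-1)\pi(1\wedge\xi^{p-2})$. So $\mathsf c(\pi)\ge c\pi$, and $\partial_b\Phi\ge c\Sigma$.

It follows that, for a small $c_0>0$ independent of $n$,
\[
\Phi(\beta,p+c_0)\le\Phi(\beta',p)\qquad(1+1/d\le p<1+2/d).
\]
The right side is bounded in $n$ by theorem \ref{th:tail}. Thus $p^*(\beta)\ge1+2/d+c_0$.
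\qed

\medskip
We now extend \eqref{eq:Lp} to small tilts. For $p<2$, the first two bounds below can also be deduced from \cite[Theorem 1.1]{J}.

\begin{lemma}\label{lem:tilt}
Let $1+2/d<p<p^*$, $\bar p=p\wedge2$ and $\gamma=d(\bar p-1)/2>1$. Put $g_n(y)=\|G_n^h(y)\|_p^{\bar p}$. There are $h_0>0$ and $C$ such that, for $|h|\le h_0$,
\[
\sum_yg_n(y)\le Cn^{-\gamma},\qquad\max_yg_n(y)\le Cn^{-d\bar p/2},
\]
and for $1\le T<n/2$,
\begin{equation}\label{eq:ES}
\max_y\big\|G_n^h(y)-Q_{(T,n-T)}G_n^h(y)\big\|_p^{\bar p}\le CT^{1-\gamma}n^{-d\bar p/2}.
\end{equation}
\end{lemma}

\proof
By Burkholder's inequality, martingale differences satisfy
\begin{equation}\label{eq:bur}
\Big\|\sum_iD_i\Big\|_p^{\bar p}\le C\sum_i\|D_i\|_p^{\bar p}.
\end{equation}
Reveal the sites $(k,z)$ with $T<k<n-T$ one at a time. The corresponding increment of $G_n^h(y)$ is a conditional expectation of $G^h_k(z)(\xi(k,z)-1)G^h_{k,n}(z,y)$, which is a product of independent factors. Hence
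\begin{equation}\label{eq:conv}
\big\|G_n^h(y)-Q_{(T,n-T)}G_n^h(y)\big\|_p^{\bar p}\le C\sum_{T<k<n-T}g_k*g_{n-k}(y).
\end{equation}
Let $b_n=\max(n^\gamma\sum_yg_n(y),\ n^{d\bar p/2}\max_yg_n(y))$, and suppose that $b_k\le b$ for all $k<n$. The right side of \eqref{eq:conv} then has sum over $y$ at most $Cb^2T^{1-\gamma}n^{-\gamma}$. Its maximum is at most $Cb^2T^{1-\gamma}n^{-d\bar p/2}$.

Let $T\ge4$ and $|h|\le T^{-2}$. The constants in this paragraph do not depend on $T$. Up to time $T^2$ the tilt is bounded by $e$, so $b_n\le C_0$ for $n\le T^2$ by \eqref{eq:Lp}. For $n>T^2$, \eqref{eq:llt} gives
\[
Q_{(T,n-T)}G_n^h(y)\le C\,W_T\bW_{n-T,n}(y)\,n^{-d/2}e^{-|y-n\nabla\varphi(h)|^2/(Cn)},
\]
and $\|W_T\bW_{n-T,n}(y)\|_p\le C$. Increasing $C_0$, we get $b_n\le C_0+C_0T^{1-\gamma}b^2$.

Choose $T$ with $4C_0^2T^{1-\gamma}\le1$, and put $h_0=T^{-2}$. By induction, $b_n\le2C_0$ for all $n$. Then \eqref{eq:conv}, which holds for every $T$, gives \eqref{eq:ES}.
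\qed

\medskip
\noindent\emph{Proof of theorem \ref{th:sub}.}
By lemma \ref{lem:hyp} we may assume that $p>1+2/d$. For $|y|\le\eps_nn$, choose $h$ with $\nabla\varphi(h)=y/n$. Then $|h|\le C\eps_n$ and $q_h^{(n)}(y)\ge cn^{-d/2}$. Moreover
\[
P(e_{1,n}\mid\omega_n=y)=\xi(n,y)\,G_n^h(y)/q_h^{(n)}(y).
\]
For fixed $T$, \eqref{eq:llt} and $h\to0$ show that
\[
Q_{(T,n-T)}G_n^h(y)/q_h^{(n)}(y)=(1+o(1))\,W_T\bW_{n-T,n}(y),
\]
where the $o(1)$ is bounded by a deterministic sequence, uniformly in $y$. By \eqref{eq:ES} and independence, the upper limit of the maximum in the theorem is at most
\[
CT^{(1-\gamma)/\bar p}+C\|Z_\infty-Z_T\|_p .
\]
We let $T\to\infty$.
\qed

\subsection{Proof of theorem \ref{th:win}}
The definition of $\sigma^*$ is used through the equivalence
\[
\sigma<\sigma^*\iff(2-2\sigma)\,dp^*/2>1+d\sigma .
\]

\noindent\emph{Proof of part (i).}
By theorem \ref{th:as} we may assume that $1/2<\sigma<\sigma^*$, so that $p^*>1+2/d$. Choose $\theta<2-2\sigma$, $p\in(1+2/d,p^*)$ and a small $\eps>0$ such that
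\begin{equation}\label{eq:par}
\theta dp/2\ge1+d\sigma+(4p+1)\eps .
\end{equation}
Let $N^\theta/2<L\le N^\theta$. We consider all $n\in[N,2N]$ and $|x|,|y|\le(2N)^\sigma$. The tilt $h$ is either $0$ or the solution of $\nabla\varphi(h)=(y-x)/n$. There are polynomially many such parameters, and $|h|\sqrt L\le N^{-c}$. We call an event \emph{negligible} if its probability is $O(N^{-k})$ for every $k$, uniformly in the parameters.

Take $\kappa$ consecutive intervals of length $\lfloor N/(2\kappa)\rfloor$ in $[N/4,3N/4]$, with middle thirds $I_1,\dots,I_\kappa$. As in \eqref{eq:ie},
\begin{equation}\label{eq:ie2}
G^h_{0,n}=\prod_i(1-Q_{I_i})G^h_{0,n}+\sum_{S\ne\emptyset}(-1)^{|S|+1}Q_SG^h_{0,n}.
\end{equation}
By \eqref{eq:ES} and the argument for \eqref{eq:tv}, each entry of the first term has $L^1$ norm at most $C_\kappa N^{-c\kappa}$, with $c$ independent of $\kappa$. Fix $\kappa$ large. Then, with probability at least $1-C/N$, this term is at most $N^{-d}$ in absolute value for all the parameters.

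In steps 1 and 2 we fix $S$, possibly empty, and compute all kernels with $\bigcup_{i\in S}I_i$ erased. By Jensen's inequality, \eqref{eq:Lp}, lemma \ref{lem:neg} and the bounds on $g_n$ remain valid.

\emph{Step 1: the endpoint law has no large atom.} For a large constant $C_1$, let $\Omega_N$ be the event that the following hold:
\begin{enumerate}
\item[(a)] $W_{s,k}(z)\ge N^{-\eps}$ for $0\le s\le k\le2N$ and $|z|\le4N$;
\item[(b)] $\sum_w\mu_{s,s+2L}(z,w)e^{|w-z|/\sqrt L}\le N^{d+3}$ for $0\le s\le2N-2L$ and $|z|\le3N$;
\item[(c)] $\sum_z\nu_{k-L,L}(z)K_{k-L,k}(z,w)^p\le N^{-4p\eps}$ for $2L\le k\le2N$ and $|w|\le C_1N^\sigma$;
\item[(d)] $K^h_{0,k}(x,w)\le N^{-2}$ for $k\le2N$, $|w|>C_1N^\sigma$ and all the $x$ and $h$ considered.
\end{enumerate}
The failure of (a) is negligible by lemma \ref{lem:neg}. So is that of (d), by \eqref{eq:llt} and $\sigma>1/2$. By Markov's inequality, (b) fails while (a) holds with probability $O(1/N)$. The sum in (c) has expectation at most $CL^{-dp/2}$, by lemma \ref{lem:env} and \eqref{eq:Lp}. A union bound and \eqref{eq:par} now give $Q(\Omega_N^c)\le CN^{-\eps}$.

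We work on $\Omega_N$. By (b) and Jensen's inequality,
\begin{equation}\label{eq:small}
\sum_w\mu_{s,s+2L}(z,w)e^{2|h||w-z|}\le N^{2(d+3)|h|\sqrt L}=1+o(1).
\end{equation}
In particular $W^h_{0,2L}(x)=(1+o(1))W_{0,2L}(x)\ge N^{-\eps}/2$. Decomposing at time $k-L$ and using Jensen's inequality, (a) and (c), we get $\mu_{k-2L,k}(z,w)\le N^{-3\eps}$ for $|z|\le3N$ and $|w|\le C_1N^\sigma$. By \eqref{eq:small},
\[
\mu^h_{k-2L,k}(z,w)\le2\mu_{k-2L,k}(z,w)^{1/2}\le N^{-\eps}.
\]
Now $\mu^h_{0,k}(x,\cdot)$ is a convex combination of the laws $\mu^h_{k-2L,k}(z,\cdot)$. Together with (d), this shows that on $\Omega_N$, for $2L\le k\le2N$,
\begin{equation}\label{eq:spread}
W^h_{0,k}(x)\ge N^{-1}\quad\Longrightarrow\quad\max_w\mu^h_{0,k}(x,w)\le N^{-\eps}.
\end{equation}

\emph{Step 2: concentration.} Let $2L\le t\le2N$, and let $f:\Z^d\to[0,1]$ be deterministic. We claim that there is a negligible event of $\cG_t$ outside which, on $\Omega_N$,
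\begin{equation}\label{eq:claim}
\big|K^h_{0,t}f(x)-K^h_{0,2L}\,q_h^{(t-2L)}f(x)\big|\le N^{-c}\,W^h_{0,2L}(x).
\end{equation}
The argument follows the proof of the Hoffmann-J{\o}rgensen inequality \cite{HJ}. Put $w_k=W^h_{0,k}(x)$, and consider the martingale $\bm_k=(K^h_{0,k}q_h^{(t-k)}f(x),\,w_k)$ for $2L\le k\le t$. Let $\zeta$ be the first $k\ge2L$ at which $\mu^h_{0,k}(x,\cdot)$ has an atom larger than $N^{-\eps}$.

Let $\tau\in[2L,t]$ be a stopping time and $\alpha=\mu^h_{0,\tau}(x,\cdot)$. We apply Doob's inequality, then \eqref{eq:bur} in $L^{\bar p}$ site by site, then Minkowski's inequality. On $\{\tau<\zeta\}$ this gives
\begin{align*}
w_\tau^{-\bar p}\,Q\big(\max_{\tau\le k\le t}|\bm_k-\bm_\tau|^{\bar p}\mid\cG_\tau\big)
&\le C\sum_{j\ge1}\sum_w\big(\alpha*g_j^{1/\bar p}\big)(w)^{\bar p}\\
&\le C\sum_{j\ge1}\min\big(j^{-\gamma},\,N^{-\eps(\bar p-1)}j^{2d}\big)\le N^{-3\eps'},
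\end{align*}
for some $\eps'\in(0,\eps/4)$ and large $N$. The second line uses lemma \ref{lem:tilt} and Young's inequality in two ways: with $\alpha$ in $\ell^1$, and with $\alpha$ in $\ell^{\bar p}$ and $g_j$ supported on $O(j^d)$ sites.

Let $\tau_0=2L$, and let $\tau_{j+1}$ be the first $k\in(\tau_j,t]$ with $|\bm_k-\bm_{\tau_j}|>N^{-\eps'}w_{\tau_j}$. On $\{\tau_j<\zeta\}$, the conditional probability that $\tau_{j+1}$ exists is at most $N^{-\eps'}$. So the event $\{\tau_{\lceil\ln N\rceil}\le\zeta\wedge t\}$ is negligible. For $2L<k\le\zeta\wedge t$, the jump $(\bm_k-\bm_{k-1})/w_{k-1}$ has conditional $L^r$ norm at most $C_rN^{-\eps/2}$ for every $r$, as in \eqref{eq:U}. So it is also negligible that one of these jumps exceeds $N^{-\eps'}$.

Outside these two events,
\[
|\bm_k-\bm_{2L}|\le CN^{-\eps'}(\ln N)\,w_{2L}\qquad(2L\le k\le\zeta\wedge t).
\]
On $\Omega_N$ this gives $w_{\zeta\wedge t}\ge N^{-1}$, so $\zeta>t$ by \eqref{eq:spread}. This proves \eqref{eq:claim}.

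Steps 1 and 2 apply equally to the polymers running backward from the points $(n,y)$. Indeed, (a)--(c) already cover all starting times, and the extra union over $n$ involves only negligible events.

\emph{Step 3: conclusion.} Let $S\ne\emptyset$, and let $(u,v)$ be one of the erased intervals. In the erased environment,
\[
Q_SG^h_{0,n}=K^h_{0,u}\,q_h^{(v-u)}\,\bK^h_{v,n}.
\]
The function $q_h^{(v-u)}\bK^h_{v,n}(\cdot,y)$ is independent of $\cG_u$ and is bounded by $CN^{-d/2}\bW^h_{v,n}(y)$. We apply \eqref{eq:claim} to it, conditionally on the environment at times $\ge v$. We then apply the reversed claim twice, once with $f\equiv1$ and once to replace $\bK^h_{v,n}$. This yields
\[
Q_SG^h_{0,n}(x,y)=\big(K^h_{0,2L}\,q_h^{(n-4L)}\bK^h_{n-2L,n}\big)(x,y)+o(N^{-d/2})\,W_{0,2L}(x)\bW_{n-2L,n}(y).
\]
By (b) and \eqref{eq:small}, the law $\mu^h_{0,2L}(x,\cdot)$ gives mass $1-o(1)$ to the ball with center $x$ and radius $\sqrt L\ln^2N=o(\sqrt N)$. The same holds at the other end. Since $n\nabla\varphi(h)=y-x$, \eqref{eq:llt} gives
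\[
Q_SG^h_{0,n}(x,y)=(1+o(1))\,q_h^{(n)}(y-x)\,W_{0,2L}(x)\bW_{n-2L,n}(y).
\]
This is at least $cN^{-d/2-2\eps}$, so the first term of \eqref{eq:ie2} is of smaller order. The signs in \eqref{eq:ie2} sum to one, and $G^h_{0,n}/q_h^{(n)}=G_{0,n}/q^{(n)}$. Finally, \eqref{eq:claim} with $S=\emptyset$, $h=0$ and $f\equiv1$ lets us replace the two masses by $W_{0,n}(x)$ and $\bW_{1,n}(y)$.

Thus $\cR_n(x,y)=1+o(1)$ uniformly, outside an event of probability $O(N^{-\eps})$. The Borel--Cantelli lemma along powers of two completes the proof.
\qed

\medskip
\noindent\emph{Proof of part (ii).}
Since $\sigma>\sigma^*\ge1/2$, we can choose $\theta\in(2-2\sigma,1)$ and $\eps>0$ such that
\[
(p^*+\eps)(\theta d/2+4\eps)\le1+d\sigma-2\eps .
\]
Put $H=N^{\theta d/2+4\eps}$ and $t=2\lceil N^\theta\rceil$.

We first build a peak in logarithmic time, by the concatenation argument of \cite{JL1}. By \eqref{eq:tail} there are $u_0>1$ and $M$ such that $Q(\max_{k\le M,\,z}K_k(z)>u_0)\ge u_0^{-p^*-\eps}$. Restarting each time from the first point where the level $u_0$ is exceeded, we get
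\[
Q\big(\max_{k\le jM,\,z}K_k(z)>u_0^j\big)\ge u_0^{-j(p^*+\eps)}.
\]
By the pigeonhole principle, for large $N$ there are deterministic $1\le l\le C\ln N$ and $z_0$, with $|z_0|\le l$, such that
\[
\pi_N:=Q(K_l(z_0)\ge H)\ge N^{-1-d\sigma+\eps}.
\]

Consider the points $(s,z)\in(4l\Z)^{1+d}$ with $N\le s\le3N/2$ and $N^\sigma/4\le|z|\le N^\sigma/2$. To each of them associate the endpoint $(n,y)=(s+l+t,\,z+z_0)$ and the event
\[
\mathcal P=\{K_{s,s+l}(z,y)\ge H\}.
\]
The endpoint satisfies $q^{(n)}(y)>0$, $N\le n\le2N$ and $|y|\le n^\sigma$. The event depends only on the box $(s,s+l]\times\{w:|w-z|\le l\}$, and these boxes are disjoint. So the number $X$ of events that occur is binomial, and $Q(X)\to\infty$.

We now estimate $\cR_n(0,y)$ conditionally on $\mathcal P$. First,
\[
\bZ_n^y=\sum_xK_{0,n}(x,y)\ge\bZ_s^z\,K_{s,s+l}(z,y)\,K_{s+l,n}(y,y).
\]
The first and last factors are independent of $\mathcal P$. By weak disorder and theorem \ref{th:as}, with probability $1-o(1)$ they exceed $N^{-\eps}$ and $N^{-\eps}t^{-d/2}$ respectively. In that case $\bZ_n^y\ge cN^{2\eps}$.

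Second, a path that meets the box satisfies $|y-\omega_{n-t}|\le3l$. Under $P(\cdot\mid\omega_n=y)$ the increments are exchangeable, and the last $t$ of them have total mean $ty/n$, of size at least $cN^{\theta+\sigma-1}$. By Hoeffding's inequality for sampling without replacement \cite{Hoe}, the bridge meets the box with probability at most $C\exp(-cN^{\theta+2\sigma-2})$. For a path that avoids the box, $e_{1,n}$ is independent of $\mathcal P$. For any path, $Q(e_{1,n}1_{\mathcal P})\le1$. Hence
\[
Q\big(P(e_{1,n}\mid\omega_n=y)\mid\mathcal P\big)\le1+C\pi_N^{-1}\exp(-cN^{\theta+2\sigma-2})\le2 .
\]
By Markov's inequality, $P(e_{1,n}\mid\omega_n=y)\le N^\eps$ with conditional probability $1-o(1)$.

So $Z_n\cR_n(0,y)\le CN^{-\eps}$ with conditional probability $1-o(1)$, uniformly in $(s,z)$. The number of points for which $\mathcal P$ occurs and this bound fails has expectation $o(Q(X))$. On the other hand, $X\ge Q(X)/2$ with probability tending to one. With probability tending to one, the bound therefore holds for at least one endpoint. Since $\inf_nZ_n>0$ almost surely,
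\[
\min_{N\le n\le2N}\ \min_{|y|\le n^\sigma}\cR_n(0,y)\longrightarrow0
\]
in probability, hence almost surely along a subsequence.
\qed

\end{document}
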